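\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{art}[prop]{}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\kcirc}{{K^\circ}}
\newcommand{\tdop}{{\mathbb T}}
\newcommand{\rdop}{{\mathbb R}}
\newcommand{\Xcal}{{\mathscr X}}
\newcommand{\Ycal}{{\mathscr Y}}
\newcommand{\Ucal}{{\mathscr U}}
\newcommand{\Ycpt}{{\mathscr Y}_{\mathrm{cpt}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{An elementary proof of equivariant compactification\\
for normal toric varieties over a valuation ring of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
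\maketitle

\begin{abstract}
We give a short proof, by subdividing rational cones, of Soto's theorem that a
normal toric variety over a valuation ring of rank one has an equivariant
compactification. It includes a short proof that every rational fan can be
completed, and it uses no Zariski--Riemann spaces, no flattening and no earlier
compactification theorem.
\end{abstract}

\section{Introduction}

A normal toric variety over a field is determined by a rational fan, and an
equivariant compactification is obtained by adding cones until they fill the
whole space. That this can always be done was first deduced from Sumihiro's
equivariant form of Nagata's theorem \cite{sumihiro}.

The theory was carried over to discrete valuation rings in \cite[Ch.~IV]{kkms},
and to the valuation ring $\kcirc$ of any real valued field $K$ by Gubler
\cite{gubler} and Gubler--Soto \cite{gs}. Here the cones need not be rational,
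and the scheme of a complete fan need not be of finite type. So compactifying is
no longer just a matter of adding cones. Nevertheless, Soto
\cite[Theorem 1]{soto} obtained the following result, in which $\tdop$ is a split
torus over $\kcirc$. The purpose of this paper is to give a simple proof of it.

\begin{theorem}\label{main}
Every normal $\tdop$-toric variety $\Ycal$ over $\kcirc$ admits an equivariant
open immersion $\Ycal\hookrightarrow\Ycpt$, where $\Ycpt$ is a $\tdop$-toric
variety which is proper over $\kcirc$.
\end{theorem}

The proof has two steps. First, by treating finitely many elements of $\kcirc$ as
extra coordinates, we embed $\Ycal$ as a closed subscheme in the toric scheme of
an ordinary rational fan. Second, we complete this fan by inserting its cones, one
at a time, into a fan which is already complete. The closure of $\Ycal$ is then
$\Ycpt$. Besides standard facts on cones and on the scheme of a rational fan, we
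quote a single result: $\Ycal$ is covered by invariant affine open subsets
\cite[Theorem 2]{gs}. This local statement is also the starting point of
\cite{soto} and \cite{friedenberg}.

Soto's argument adapts the proof of Nagata's theorem by Fujiwara--Kato \cite{fk}.
It works with limits of invariant blow ups and depends on the flattening theorem
of Raynaud--Gruson \cite{rg}. The work closest to ours is that of Friedenberg
\cite{friedenberg}. He constructs a \emph{normal} compactification after a finite
extension of $K$, which is unnecessary if the value group is discrete or
divisible. To do so he uses the classification in \cite{gs}, shows by polyhedral
arguments that the fan of $\Ycal$ is a slice of a rational fan of higher dimension
\cite[Theorem 1.3]{friedenberg}, and quotes the completion theorem for rational
fans. The idea of passing to such a rational fan is his. Our first step is an
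algebraic version of it which needs no irrational cones. Taking a closure then
gives a scheme of finite type over $\kcirc$ itself, for every value group.

Combinatorial proofs that rational fans can be completed were given by
Ewald--Ishida \cite{ei}, following a sketch of Ewald, and in simplified form by
Rohrer \cite{rohrer}. The latter proof still fills an article: it studies the
frontier of a fan and its projections along cones, and combines three
constructions of extensions in a recursion. Our second step uses one construction,
coning from an interior point. The two lemmas behind it come from piecewise linear
topology. The first is the usual extension of subdivisions \cite[Ch.~2]{rs}, and
the second is a relative form of a lemma of Zeeman \cite[Ch.~1, Lemma 4]{zeeman},
proved by his method. The analogous completion theorem for simplicial complexes is
classical as well, see Whitehead \cite[\S4]{whitehead} and Bing
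\cite[\S I.2]{bing}, and we claim no novelty for these subdivision techniques.

The closed immersion is constructed in \S2. In \S3, which is independent of \S2,
we complete rational fans. Theorem \ref{main} is deduced in \S4.

\begin{center}
{\it Notation}
\end{center}

Throughout, $v\colon K^\times\to\rdop$ is an arbitrary valuation on a field $K$,
possibly trivial, with valuation ring $\kcirc$. A lattice is a free abelian group
of finite rank. We fix a lattice $M$ and put $\tdop=\Spec\kcirc[M]$ and
$T=\Spec K[M]$. A \emph{monomial} of degree $m\in M$ is an element
$a\chi^m\in K[M]$ with $a\in K^\times$. For a set $G$ of monomials,
$\langle G\rangle$ is the multiplicative monoid and $\kcirc[G]\subset K[M]$ is the
$\kcirc$-subalgebra generated by $G$.

Let $L$ be a lattice and $V=\Hom(L,\rdop)$. A \emph{cone} in $V$ is a rational
polyhedral cone containing no line. We write $\sigma^\circ$ for the relative
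interior of $\sigma$ and $\partial\sigma=\sigma\setminus\sigma^\circ$. A
\emph{fan} is a finite non-empty set $\Sigma$ of cones, closed under taking faces,
any two of which meet in a common face. Its support $|\Sigma|$ is the union of its
cones, and $\Sigma$ is \emph{complete} if $|\Sigma|=V$. We put
$\rdop_+=[0,\infty)$, and the sign $\subset$ allows equality.

\section{Toric varieties over valuation rings and rational fans}

In this section we describe a normal $\tdop$-toric variety by finitely many
monomials and read off a rational fan from them.

\begin{definition}
Let $\Ycal$ be an integral scheme which is separated, flat and of finite type over
$\kcirc$, with $T$ as a dense open subscheme of its generic fiber. We call $\Ycal$
a \emph{$\tdop$-toric variety} if the translation action of $T$ extends to an
action of $\tdop$ on $\Ycal$ over $\kcirc$.
\end{definition}

\begin{theorem*}[Gubler--Soto {\cite[Theorem 2]{gs}}]
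A normal $\tdop$-toric variety over $\kcirc$ is covered by $\tdop$-invariant
affine open subsets.
\end{theorem*}

\begin{art}
By a \emph{chart} of a $\tdop$-toric variety we mean a non-empty invariant affine
open subset $\Ucal=\Spec A$. It meets $T$ and hence contains $T$. Thus $A$ is a
subalgebra of $K[M]$ with the same field of fractions, and it is $M$-graded by
invariance. Therefore $A=\kcirc[G]$ for a finite set $G$ of monomials.

For any set $G$ of monomials,
\begin{equation}\label{monomial}
\text{every monomial in $\kcirc[G]$ has the form $cg$ with
$c\in\kcirc\setminus\{0\}$ and $g\in\langle G\rangle$.}
\end{equation}
Indeed, it is a $\kcirc$-linear combination of finitely many elements of
$\langle G\rangle$ of the same degree. These are all $\kcirc$-multiples of one
whose coefficient has least valuation.
\end{art}

\begin{lemma}\label{overlap}
Let $\Ucal=\Spec A$ and $\Ucal'=\Spec A'$ be charts. Then $\Ucal\cap\Ucal'$ is the
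spectrum of the ring $AA'$ generated by $A$ and $A'$, and $AA'=A[f^{-1}]$ for some
monomial $f\in A$.
\end{lemma}

\begin{proof}
The first claim holds by separatedness. Write $A'=\kcirc[G']$ with $G'$ a finite
set of monomials, and consider the homogeneous ideal
$I=\{a\in A\mid aG'\subset A\}$. At a point of $\Ucal\cap\Ucal'$ the elements of
$G'$ are regular, so they have a common denominator in $A$ which does not vanish
there. Hence $I$ generates the unit ideal of $AA'$. Taking parts of degree zero,
we get $1=\sum f_kb_k$ with monomials $f_k\in I$ and $b_k\in AA'$ such that
$f_kb_k\in K^\times$. For some $k$ we have $v(f_kb_k)\le0$, that is,
$(f_kb_k)^{-1}\in\kcirc$. Then $f=f_k$ is a unit of $AA'$, and
$AA'=A[G']\subset A[f^{-1}]\subset AA'$.
\end{proof}

\begin{art}\label{constant}
We recall the toric scheme of a fan $\Sigma$ in $\Hom(L,\rdop)$. For
$\sigma\in\Sigma$, let $R_\sigma$ be the monoid algebra over $\kcirc$ with basis
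$z^u$, $u\in\sigma^\vee\cap L$, and let $\Xcal_\sigma=\Spec R_\sigma$. For
$f\in\sigma^\vee\cap L$, the locus in $\Xcal_\sigma$ where $z^f$ is invertible is
$\Xcal_{\sigma\cap f^\perp}$. The $\Xcal_\sigma$ glue to a scheme $\Xcal_\Sigma$
in which $\Xcal_\sigma\cap\Xcal_\tau=\Xcal_{\sigma\cap\tau}$, and subfans give
open subschemes. If $\Sigma$ is complete, then $\Xcal_\Sigma$ is proper over
$\kcirc$. This is the usual application of the valuative criterion
\cite[\S2.4]{fulton}, and it holds over any base ring \cite[\S1]{rohrer2}.

Suppose now that $L$ is a \emph{lattice of monomials}, i.e.\ a finitely generated
torsion free subgroup of the multiplicative group of monomials. Such a group may
contain constants, so its rank may exceed that of $M$. Setting $\deg z^u=\deg u$
defines compatible $M$-gradings of the $R_\sigma$, and hence an action of $\tdop$
on $\Xcal_\Sigma$. The homomorphism of $\kcirc$-algebras
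\[ \ev\colon R_\sigma\to K[M],\qquad z^u\mapsto u, \]
preserves degrees.
\end{art}

\begin{prop}\label{embedding}
For every normal $\tdop$-toric variety $\Ycal$ over $\kcirc$ there are a lattice
of monomials $L$, a fan $\Sigma$ in $\Hom(L,\rdop)$ and a $\tdop$-equivariant
closed immersion $\Ycal\hookrightarrow\Xcal_\Sigma$ given by $z^u\mapsto u$.
\end{prop}

\begin{proof}
Cover $\Ycal$ by finitely many charts $\Ucal_i=\Spec A_i$. Lemma \ref{overlap}
gives monomials $f_{ij}\in A_i$ with $A_iA_j=A_i[f_{ij}^{-1}]$. For each $i$,
choose a finite set $G_i$ of monomials which generates $A_i$ and contains all
$f_{ij}$. Then the two sets $G_i\cup G_j$ and $G_i\cup\{f_{ij}^{-1}\}$ generate
the same algebra. By \eqref{monomial}, each element of either set is a product of
elements of the other and of a constant in $\kcirc\setminus\{0\}$. Collect these
constants, for all $i$ and $j$, in one finite set $C$, and put
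$P_i=\langle G_i\cup C\rangle$. Then
\begin{equation}\label{monoids}
\kcirc[P_i]=A_i,\qquad f_{ij}\in P_i,\qquad
\langle P_i\cup P_j\rangle=\langle P_i\cup\{f_{ij}^{-1}\}\rangle .
\end{equation}
In particular, all the $P_i$ generate the same finitely generated group $L$. Its
torsion subgroup consists of roots of unity, which are units of $\kcirc$. So
\eqref{monoids} remains true if we project the $P_i$ and the $f_{ij}$ to a
complement of the torsion subgroup, and we may assume that $L$ is a lattice.

Let $\sigma_i\subset\Hom(L,\rdop)$ be the dual cone of $P_i$. It contains no line
because $P_i$ generates $L$. Dualizing the last equation in \eqref{monoids} gives
$\sigma_i\cap\sigma_j=\sigma_i\cap f_{ij}^\perp$, which is a face of $\sigma_i$.
Hence the $\sigma_i$ and their faces form a fan $\Sigma$.

By duality, each $u\in\sigma_i^\vee\cap L$ has a positive power in $P_i$, and so
$u\in A_i$ because $A_i$ is normal. Thus $\ev$ maps $R_{\sigma_i}$ onto $A_i$ and
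defines an equivariant closed immersion $\Ucal_i\hookrightarrow\Xcal_{\sigma_i}$.
The preimage of $\Xcal_{\sigma_i}\cap\Xcal_{\sigma_j}$ is
$\Spec A_i[f_{ij}^{-1}]=\Ucal_i\cap\Ucal_j$. These maps are all given by
$z^u\mapsto u$, so they glue to a morphism $\Ycal\to\Xcal_\Sigma$. The preimage of
each $\Xcal_{\sigma_j}$ is $\Ucal_j$, so this morphism is a closed immersion.
\end{proof}

\section{Subdivisions and completions of fans}

In this section all cones lie in $V=\Hom(L,\rdop)$ for a fixed lattice $L$. After
two lemmas on subdivisions, we show that every fan is contained in a complete one.

\begin{art}\label{criterion}
A finite non-empty set of cones which is closed under taking faces is a fan if and
only if the relative interiors of its cones are pairwise disjoint. Indeed, if they
are disjoint, then the intersection of two cones is a union of common faces, and
being convex it equals one of them.

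A \emph{subdivision} of a fan $\Delta$ is a fan $\Delta'$ with the same support,
each of whose cones lies in a cone of $\Delta$. We call a union of cones of
$\Delta$ a \emph{$\Delta$-set}. A $\Delta$-set which meets $\delta^\circ$, for
$\delta\in\Delta$, contains $\delta$. A $\Delta$-set is also a $\Delta'$-set for
every subdivision $\Delta'$ of $\Delta$.
\end{art}

\begin{lemma}\label{coning}
Let $\Psi$ be a subfan of a fan $\Phi$. Every subdivision $\Psi'$ of $\Psi$ is
contained in a subdivision of $\Phi$.
\end{lemma}

\begin{proof}
We add the cones $\delta\in\Phi\setminus\Psi$ to $\Psi$ in order of increasing
dimension and enlarge $\Psi'$ as we go. When we reach $\delta$, its boundary is a
$\Psi'$-set. Choose any rational point $p_\delta\in\delta^\circ$ and add to
$\Psi'$ the cones
\[ \rho+\rdop_+p_\delta,\qquad \rho\in\Psi',\ \rho\subset\partial\delta. \]
Their faces are cones of the same form or faces of the cones $\rho$. Every point
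of $\delta^\circ$ is uniquely of the form $y+tp_\delta$ with $y\in\partial\delta$
and $t>0$, so their relative interiors partition $\delta^\circ$. By
\ref{criterion}, we obtain a subdivision of $\Psi\cup\{\delta\}$.
\end{proof}

By choosing the points $p_\delta$ suitably, we can adapt a complete fan to a
second fan while leaving a subfan untouched.

\begin{lemma}\label{adapt}
Let $\Sigma_0$ be a subfan of a complete fan $\Delta$. Let $\Phi$ be a fan such
that $\beta^\circ\cap|\Sigma_0|=\emptyset$ for all
$\beta\in\Phi\setminus\Sigma_0$. Then $\Delta$ has a subdivision
$\Delta'\supset\Sigma_0$ such that every cone of $\Phi$ is a $\Delta'$-set.
\end{lemma}

\begin{proof}
We treat the cones $\beta\in\Phi\setminus\Sigma_0$ in order of increasing
dimension, subdividing $\Delta$ each time. So it suffices to deal with one such
$\beta$, assuming that $\partial\beta$ is a $\Delta$-set. Extend the trivial
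subdivision of $\Sigma_0$ to a subdivision $\Delta'$ of $\Delta$ as in the proof
of Lemma \ref{coning}, taking $p_\delta\in\delta^\circ\cap\beta^\circ$ whenever
this set is non-empty. It then equals $(\delta\cap\beta)^\circ$, so it has
rational points.

As $\Delta$ is complete, it is enough to show that $\beta\cap\delta$ is a
$\Delta'$-set for all $\delta\in\Delta$. By induction on $\dim\delta$, we know
that $\beta\cap\partial\delta$ is a $\Delta'$-set. If $\delta^\circ$ misses
$\beta$, then $\beta\cap\delta=\beta\cap\partial\delta$. If $\delta^\circ$ meets
the $\Delta$-set $\partial\beta$, then $\beta\cap\delta=\delta$. In the remaining
case $\delta^\circ$ meets $\beta^\circ$ and misses $\partial\beta$. Then
$\delta\notin\Sigma_0$ and $p_\delta\in\beta$, and we claim that
\[ \beta\cap\delta=(\beta\cap\partial\delta)+\rdop_+p_\delta . \]
The right side is a $\Delta'$-set by construction, and it is contained in the left
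side. Conversely, write $x\in\beta\cap\delta$ as $y+tp_\delta$ with
$y\in\partial\delta$ and $t\ge0$. The point $y$ lies in the linear span of
$\beta$. If it were not in $\beta$, the segment from $x$ to $y$ would meet
$\partial\beta$ in a point $y+sp_\delta$ with $s>0$. Such a point lies in
$\delta^\circ$, which is impossible. Hence $y\in\beta\cap\partial\delta$.
\end{proof}

To insert a cone $\sigma$ into a complete fan, we now cut out a neighborhood $B$
of $\sigma^\circ$ and fill it again by coning.

\begin{prop}\label{completion}
Every fan $\Sigma$ is a subfan of a complete fan.
\end{prop}

\begin{proof}
We use induction on the number of cones. For $\Sigma=\{0\}$ take the fan of
coordinate orthants. Otherwise, let $\sigma$ be a maximal cone of $\Sigma$, and
let $\Delta$ be a complete fan containing $\Sigma_0=\Sigma\setminus\{\sigma\}$.

\emph{The neighborhood.} For each $\tau\in\Sigma_0$, the separation lemma
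\cite[Lemma 1.2.13]{cls} gives a rational linear form $\ell_\tau$ with
\[ \ell_\tau\ge0\text{ on }\sigma,\qquad \ell_\tau\le0\text{ on }\tau,\qquad
\sigma\cap\ell_\tau^\perp=\sigma\cap\tau=\tau\cap\ell_\tau^\perp . \]
Choose a finite set $F$ of rational linear forms which generates $\sigma^\vee$ and
contains all $\ell_\tau$. Let $F_+\subset F$ consist of the forms which do not
vanish identically on $\sigma$. They are positive on $\sigma^\circ$, and they
include the $\ell_\tau$ because $\sigma$ is maximal. Put
\[ B=\{x\in V\mid \ell(x)\ge0\text{ for all }\ell\in F_+\}. \]
Its interior $B^\circ$ is given by the strict inequalities, and we write
$\partial B=B\setminus B^\circ$. For $\tau\in\Sigma_0$, the form $\ell_\tau$
vanishes on $\tau\cap B$, so $\tau\cap B$ lies both in
$\sigma\cap\tau\subset\partial\sigma$ and in $\partial B$. Therefore
\begin{equation}\label{nbhd}
\sigma^\circ\subset B^\circ,\qquad |\Sigma_0|\cap B=\partial\sigma\subset\partial B .
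\end{equation}

\emph{Cutting.} The hyperplanes defined by $F$ cut $B$ into a fan $\Phi$; its
cones contain no lines because $F$ spans $V^*$. We have $\sigma\in\Phi$, and
$\partial B$ is a $\Phi$-set. By \eqref{nbhd}, a cone of $\Phi$ whose relative
interior meets $|\Sigma_0|$ is a proper face of $\sigma$, so it belongs to
$\Sigma_0$. By Lemma \ref{adapt} we may therefore assume that every cone of $\Phi$
is a $\Delta$-set.

\emph{Filling.} Let $\Delta_\partial$ and $\Phi_\partial$ consist of the cones of
$\Delta$ and of $\Phi$ lying in $\partial B$. Then $\Delta_\partial$ is a
subdivision of $\Phi_\partial$. By \eqref{nbhd}, both fans contain the proper
faces of $\sigma$, and their support misses $\sigma^\circ$. Hence
$\Delta_\partial\cup\{\sigma\}$ is a fan which subdivides the subfan
$\Phi_\partial\cup\{\sigma\}$ of $\Phi$. Extend it to a subdivision $\Phi'$ of
$\Phi$ by Lemma \ref{coning}, and put
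\[ \overline\Sigma=\Phi'\cup\{\delta\in\Delta\mid\delta\not\subset B\}. \]
Since $B$ is a $\Delta$-set, the relative interiors of the cones in these two sets
partition $B$ and $V\setminus B$ respectively. Every cone of $\Delta$ which misses
$B^\circ$ belongs to $\overline\Sigma$, for if it lies in $B$, then it belongs to
$\Delta_\partial\subset\Phi'$. This applies to the faces of any
$\delta\not\subset B$, as they lie in the closure of $V\setminus B$. So
$\overline\Sigma$ is closed under taking faces, and it is a complete fan by
\ref{criterion}. It also applies to the cones of $\Sigma_0$, by \eqref{nbhd}.
Since $\sigma\in\Phi'$, we conclude that $\Sigma\subset\overline\Sigma$.
\end{proof}

\section{Equivariant compactification}

It remains to take a closure.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Ycal\hookrightarrow\Xcal_\Sigma$ be the closed immersion of Proposition
\ref{embedding}, and let $\overline\Sigma\supset\Sigma$ be a complete fan as in
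Proposition \ref{completion}. By \ref{constant}, $\Xcal_\Sigma$ is a
$\tdop$-invariant open subscheme of the proper $\kcirc$-scheme
$\Xcal_{\overline\Sigma}$. Let $\Ycpt$ be the closure of $\Ycal$ in
$\Xcal_{\overline\Sigma}$, with its reduced structure. It is integral and proper
over $\kcirc$, in particular separated and of finite type. It contains $\Ycal$ as
a dense open subscheme, so $T$ is open and dense in its generic fiber.

Let $\delta\in\overline\Sigma$. Since monomials are invertible on $T$, the dense
subset $T$ of $\Ycpt$ lies in $\Xcal_\delta$. Hence the ideal of
$\Ycpt\cap\Xcal_\delta$ is the kernel of $\ev\colon R_\delta\to K[M]$. This ideal
is homogeneous, so the action of $\tdop$ restricts to $\Ycpt$, where it extends
the action on $\Ycal$. The quotient by this ideal is a subring of $K[M]$, so it is
torsion free and therefore flat over the valuation ring $\kcirc$. Thus $\Ycpt$ is
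a proper $\tdop$-toric variety, and $\Ycal\hookrightarrow\Ycpt$ is an equivariant
open immersion.
\end{proof}

\begin{remark}
The variety $\Ycpt$ is covered by the charts $\Spec\kcirc[\delta^\vee\cap L]$,
$\delta\in\overline\Sigma$. As in \cite{soto}, it is not claimed to be normal. The
hypothesis that $v$ is real valued was used only to quote \cite[Theorem 2]{gs}.
The same proof therefore compactifies, over a valuation ring of any rank, every
normal $\tdop$-toric variety which is covered by invariant affine open subsets.
\end{remark}

\end{document}
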